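\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{conv}[prop]{Convention}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}

\title{Moments of traces of random symplectic matrices and Vandermonde determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Entin and Pirani used hyperelliptic curves over finite fields to evaluate
$$\int_{\USp(2n)}\prod_j\tr(U^j)^{a_j}\dd U$$
for $\sum_j ja_j\le 4n+1$. We give a short proof of their formula which needs only the Weyl integration formula and elementary algebra. The proof covers the range $\sum_j ja_j\le 4n+5$, and this range is sharp.

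The same argument yields the analogous formula for the special orthogonal groups.
\end{abstract}

\maketitle

\section{Introduction}

The joint law of the traces of powers of a random element of a classical compact group $\Gamma$ is determined by the \emph{trace moments}
$$M(\Gamma,\ba)=\int_\Gamma\prod_{j\ge1}\tr(U^j)^{a_j}\dd U$$
whenever these traces are real, as they are for $\Gamma=\USp(2n)$ and $\Gamma=\SO(N)$. Here $\dd U$ is the Haar measure of total mass one, and $\ba=(a_1,a_2,\ldots)$ is a finitely supported sequence of nonnegative integers. Diaconis and Shahshahani \cite{DiSh94} discovered that moments of low degree are exactly Gaussian. To describe this result and its successors we adopt the notation of \cite{EnPi24}.

We call $\ba$ a partition, with $a_j$ parts equal to $j$, and put
$$\ell(\ba)=\sum_j a_j,\qquad |\ba|=\sum_j ja_j,\qquad \ba!=\prod_j a_j!,\qquad \binom{\ba}{\bb}=\prod_j\binom{a_j}{b_j}.$$
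Differences and inequalities of partitions are taken coordinatewise. Let $\eta_j$ be $1$ for even $j$ and $0$ for odd $j$, and let
\begin{equation}\label{eq:g}
g(\ba)=\prod_j g_j(a_j),\qquad g_j(a)=\sum_{0\le l\le a/2}\binom a{2l}(2l-1)!!\,j^l\,\eta_j^{a-2l},
\end{equation}
where $0^0=(-1)!!=1$. For odd $j$ this says that $g_j(a)$ is $j^{a/2}(a-1)!!$ if $a$ is even and $0$ if $a$ is odd.

The Gaussian formula for the symplectic group reads $M(\USp(2n),\ba)=(-1)^{\ell(\ba)}g(\ba)$. It was proved in \cite{DiSh94} for $|\ba|\le n$, and by Hughes and Rudnick \cite{HuRu03} for $|\ba|\le 2n+1$. Further proofs are due to Pastur and Vasilchuk \cite{PaVa04}, Stolz \cite{Sto05}, and Courteaut and Johansson \cite{CoJo21}. Entin and Pirani \cite[Theorem 1]{EnPi24} went past the Gaussian range by proving the following formula for $|\ba|\le 4n+1$. They left open whether it holds for larger $|\ba|$.

\begin{thm}\label{thm:main}
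Let $n\ge 1$ and $|\ba|\le 4n+5$. Then
\begin{equation}\label{eq:main}
M(\USp(2n),\ba)=(-1)^{\ell(\ba)}\sum_{\bb\le\ba}\binom{\ba}{\bb}g(\bb)\,\phi(n,\ba-\bb),
\end{equation}
where $\phi(n,\mathbf 0)=1$, $\phi(n,\bc)=0$ for odd $|\bc|$, and for even $|\bc|>0$
\begin{equation}\label{eq:phi}
\phi(n,\bc)=-\sum_{\substack{\bd\le\bc\\ |\bd|\le|\bc|/2-n-1}}(-1)^{\ell(\bd)}\binom{\bc}{\bd}.
\end{equation}
\end{thm}

For every $n$ the formula fails at $|\ba|=4n+6$; see Remark \ref{rem:sharp}.

The proof in \cite{EnPi24} is arithmetic. It relies on the Katz--Sarnak equidistribution theorem, the Riemann hypothesis for curves, the character sum estimates of \cite{ERR13}, and an inclusion-exclusion over coinciding primes. The proof below involves no estimates and no limits. We write the generating function of the moments as a ratio of two finite determinants, and divide one matrix by the other. This brings it to the form $G\cdot\det(I-K)$ for an explicit matrix $K$. The factor $G$ generates $g$, the diagonal of $K$ generates $-\phi$, and all larger principal minors of $K$ have degree at least $4n+6$.

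The closest earlier argument is that of Courteaut and Johansson \cite{CoJo21}. They read off the moments from a generating function in auxiliary power sums, as we do in \S\ref{sec:gen}. They evaluate it by the operator-theoretic identity of Basor and Ehrhardt \cite{BaEh09}, in the Gaussian range, where the Fredholm determinant in that identity equals $1$. Our Proposition \ref{prop:main} is a finite counterpart of the Basor--Ehrhardt identity, and its proof needs no operator theory. Basor and Conrey \cite{BaCo24} expand such Fredholm determinants to average characteristic polynomials, and Murthy \cite{Mur22} orders a similar expansion for the unitary group by degree.

\begin{rem}
The two lemmas of \S\ref{sec:det} are classical, and are proved here in full. Lemma \ref{lem:ratio} is a form of the formula for averages of characteristic polynomials in \cite{CFKRS03,BuGa06}. We prove it by the standard argument behind Christoffel's formula for orthogonal polynomials (compare \cite{BrHi00}). Lemma \ref{lem:div} is polynomial division. The entries of $K$ are hook Schur polynomials up to sign, so Proposition \ref{prop:main} can also be viewed as a bounded Littlewood identity (see \cite{RaWa21}). Our contribution is the observation that $\phi$ is read off from the diagonal of $K$, and the short proof and sharp range that result.
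\end{rem}

\subsection{Application to orthogonal matrices}

An orthogonal version of Theorem \ref{thm:main} is raised as a natural problem in \cite{EnPi24}, where the corresponding character sums are an obstacle. Our argument adapts with little change.

\begin{thm}\label{thm:orth}
Let $N\ge2$ and $|\ba|\le 2N+1$. Then
$$M(\SO(N),\ba)=\sum_{\bb\le\ba}\binom{\ba}{\bb}g(\bb)\,\psi(N,\ba-\bb),$$
where $\psi(N,\mathbf 0)=1$ and, for $\bc\ne\mathbf 0$,
$$\psi(N,\bc)=(-1)^N\sum_{\substack{\bd\le\bc\\ |\bd|\le(|\bc|-N)/2}}(-1)^{\ell(\bc-\bd)}\binom{\bc}{\bd}$$
if $|\bc|\equiv N\pmod 2$, and $\psi(N,\bc)=0$ otherwise.
\end{thm}

Theorem \ref{thm:main} is proved in \S\S\ref{sec:gen}--\ref{sec:final}, and Theorem \ref{thm:orth} in \S\ref{sec:orth}.

\section{Characteristic polynomials and generating functions}\label{sec:gen}

\begin{conv}
We fix $m\ge1$ and work with formal power series in $y_1,\ldots,y_m$. Degree always means total degree in these variables.
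\end{conv}

Put $t_j=\frac1j(y_1^j+\cdots+y_m^j)$ and $t^{\ba}=\prod_jt_j^{a_j}$, so that $t^{\ba}$ is homogeneous of degree $|\ba|$. We say that the series $\sum_{\ba}f(\ba)\,t^{\ba}/\ba!$ \emph{generates} the function $f$ on partitions. Three standard facts will be used.
\begin{enumerate}
\item[(i)] The series $\exp\bigl(\sum_j\xi_jt_j\bigr)$ generates $\prod_j\xi_j^{a_j}$.
\item[(ii)] If two series generate $f_1$ and $f_2$, their product generates $\sum_{\bb\le\ba}\binom{\ba}{\bb}f_1(\bb)f_2(\ba-\bb)$.
\item[(iii)] If $|\ba|\le m$, then $f(\ba)$ is determined by the part of the series of degree $|\ba|$. Indeed, that part involves only $t_1,\ldots,t_m$. These are algebraically independent, because their Jacobian is the Vandermonde determinant $\det(y_k^{j-1})\neq0$.
\end{enumerate}

Define homogeneous polynomials $\varepsilon_r$ and $h_s$, of degrees $r$ and $s$, by
\begin{equation}\label{eq:eh}
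\sum_{r\ge0}\varepsilon_rz^r=\prod_{k=1}^m(1-y_kz)=\exp\Bigl(-\sum_jt_jz^j\Bigr),\qquad
\sum_{s\ge0}h_sz^s=\prod_{k=1}^m\frac1{1-y_kz}=\exp\Bigl(\sum_jt_jz^j\Bigr).
\end{equation}
The proof concerns two series $F,G$ and an $m\times m$ matrix $K$:
$$F=\int_{\USp(2n)}\prod_{k=1}^m\det(I-y_kU)\dd U,\qquad
G=\prod_{1\le k\le l\le m}\frac1{1-y_ky_l},\qquad
K_{ij}=\sum_{r=0}^{i-1}\varepsilon_rh_{2n+i+j-r}.$$

\begin{lem}\label{lem:gen}
The series $F$ generates $(-1)^{\ell(\ba)}M(\USp(2n),\ba)$, the series $G$ generates $g$, and
\begin{equation}\label{eq:diag}
-K_{ii}=\sum_{|\bc|=2n+2i}\phi(n,\bc)\frac{t^{\bc}}{\bc!}\qquad(1\le i\le m).
\end{equation}
\end{lem}

\begin{proof}
The integrand of $F$ equals $\exp\bigl(-\sum_j\tr(U^j)t_j\bigr)$, so the first claim follows from (i). Next,
$$\log G=\sum_{j}\frac1{2j}\Bigl[\Bigl(\sum_ky_k^j\Bigr)^2+\sum_ky_k^{2j}\Bigr]=\sum_j\Bigl(\frac{jt_j^2}2+\eta_jt_j\Bigr),$$
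and the coefficient of $t^a/a!$ in $e^{jt^2/2}e^{\eta_jt}$ is the sum \eqref{eq:g} defining $g_j(a)$. Finally, \eqref{eq:eh}, (i) and (ii) give
\begin{equation}\label{eq:product}
\varepsilon_rh_s=\sum_{|\bc|=r+s}\frac{t^{\bc}}{\bc!}\sum_{\substack{\bd\le\bc\\|\bd|=r}}(-1)^{\ell(\bd)}\binom{\bc}{\bd}.
\end{equation}
Take $r+s=2n+2i$ and sum over $0\le r\le i-1$. Since $i-1=|\bc|/2-n-1$, this gives \eqref{eq:diag}.
\end{proof}

Theorem \ref{thm:main} will follow by counting degrees in the next identity.

\begin{prop}\label{prop:main}
We have $F=G\cdot\det(I-K)$.
\end{prop}

\section{A ratio of determinants}\label{sec:det}

Let $u_j(z)=z^{-j}-z^j$ for $j\ge1$, and let $\Delta(z_1,\ldots,z_p)=\det\bigl(u_j(z_k)\bigr)_{k,j=1}^p$. The quotient $u_j/u_1$ is a monic polynomial of degree $j-1$ in $z+z^{-1}$. Hence Vandermonde's formula gives
\begin{equation}\label{eq:vdm}
\Delta(z_1,\ldots,z_p)=\prod_ku_1(z_k)\prod_{k<l}\bigl(z_l+z_l^{-1}-z_k-z_k^{-1}\bigr).
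\end{equation}
Let $\T$ be the unit circle and $\dd x$ the uniform probability measure on $\T^n$. The \emph{Weyl integration formula} \cite[\S3.1]{Mec19} states that every continuous class function $f$ on $\USp(2n)$ satisfies
\begin{equation}\label{eq:weyl}
\int_{\USp(2n)}f(U)\dd U=\frac1{2^nn!}\int_{\T^n}f(U_x)\,|\Delta(x)|^2\dd x,
\end{equation}
where $U_x\in\USp(2n)$ has eigenvalues $x_1^{\pm1},\ldots,x_n^{\pm1}$.

Consider the $m\times m$ matrices $V=(y_k^{m-j})$ and $W=(y_k^{m+2n+j})$, with row index $k$ and column index $j$. Note that $\det V=\prod_{k<l}(y_k-y_l)$.

\begin{lem}\label{lem:ratio}
We have $F\cdot G^{-1}\det V=\det(V-W)$.
\end{lem}

\begin{proof}
Both sides are polynomials, so we may take the $y_k$ to be nonzero complex numbers. Since $y+y^{-1}-x-x^{-1}=y^{-1}(1-yx)(1-yx^{-1})$, formula \eqref{eq:vdm} with $p=n+m$ gives
$$\Delta(x)\,\Delta(y)\prod_ky_k^{-n}\det(I-y_kU_x)=\Delta(x_1,\ldots,x_n,y_1,\ldots,y_m).$$
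Multiply by $\overline{\Delta(x)}/(2^nn!)$ and integrate over $\T^n$, using \eqref{eq:weyl} on the left. On the right, the $n!$ terms in the expansion of $\overline{\Delta(x)}$ contribute equally, because $\Delta(x,y)$ is alternating in the $x_i$. Thus
\begin{equation}\label{eq:chr}
F\,\Delta(y)\prod_ky_k^{-n}=\int_{\T^n}\Delta(x,y)\prod_{i=1}^n\tfrac12\overline{u_i(x_i)}\dd x=\det\bigl(u_{n+j}(y_k)\bigr)_{k,j=1}^m.
\end{equation}
For the last equality, note that $x_i$ occurs only in row $i$ of $\Delta(x,y)$ and that $\frac12\int_\T u_j\overline{u_i}=\delta_{ij}$. Integration therefore turns the first $n$ rows into the first $n$ unit vectors, which leaves the lower right minor.

Now multiply \eqref{eq:chr} by $\prod_ky_k^{n+m}$. The right side becomes $\det(V-W)$. The left side becomes $F\cdot G^{-1}\det V$, because \eqref{eq:vdm} gives
\[\Delta(y)\prod_ky_k^m=\prod_k(1-y_k^2)\prod_{k<l}(y_k-y_l)(1-y_ky_l).\qedhere\]
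\end{proof}

\begin{lem}\label{lem:div}
For every integer $d\ge0$ and every $y\in\{y_1,\ldots,y_m\}$,
$$y^{m+d}=\sum_{i=1}^my^{m-i}\sum_{r=0}^{i-1}\varepsilon_rh_{d+i-r}.$$
\end{lem}

\begin{proof}
The two series in \eqref{eq:eh} have product $1$, so
$$y^{m+d}=\sum_{r+s\le m+d}\varepsilon_rh_s\,y^{m+d-r-s}.$$
For fixed $s\le d$ the range of $r$ contains $0,\ldots,m$, and $\varepsilon_r=0$ for $r>m$. These terms therefore add up to $h_sy^{d-s}\prod_k(y-y_k)=0$. The terms with $s>d$ are those with $r+s=d+i$ and $0\le r<i\le m$, and they form the stated sum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Lemma \ref{lem:div} with $d=2n+j$ says that $W=VK$. Hence $\det(V-W)=\det V\det(I-K)$, and we cancel $\det V$ in Lemma \ref{lem:ratio}.
\end{proof}

\section{Final assembly}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=4n+6$ and expand in principal minors:
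$$\det(I-K)=\sum_{S\subset\{1,\ldots,m\}}(-1)^{|S|}\det(K_{ij})_{i,j\in S}.$$
The entry $K_{ij}$ is homogeneous of degree $2n+i+j$, so the minor indexed by $S$ is homogeneous of degree $\sum_{i\in S}(2n+2i)$. This is at least $4n+6$ when $|S|\ge2$. By Proposition \ref{prop:main}, the series $F$ and $G\cdot(1-\tr K)$ thus agree in all degrees up to $4n+5$.

The function $\phi(n,\bc)$ vanishes when $|\bc|$ is odd or $0<|\bc|\le2n$. So by \eqref{eq:diag}, $1-\tr K$ agrees with the series generating $\phi(n,\cdot)$ in all degrees up to $2n+2m$. Now Lemma \ref{lem:gen}, (ii) and (iii) give \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:sharp}
In degree $4n+6$ the only discarded term is
$$K_{11}K_{22}-K_{12}K_{21}=h_{2n+2}h_{2n+4}-h_{2n+3}^2.$$
Hence for $\ba=(4n+6,0,0,\ldots)$ the left side of \eqref{eq:main} minus the right side equals $\binom{4n+6}{2n+2}-\binom{4n+6}{2n+3}\neq0$. For instance, the tenth moment of the trace on $\USp(2)$ is $42$, while the right side of \eqref{eq:main} is $84$.
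\end{rem}

\section{Application to orthogonal matrices}\label{sec:orth}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Take $m=2N+1$ and $n=\lfloor N/2\rfloor$. The eigenvalues of $U\in\SO(N)$ are $x_1^{\pm1},\ldots,x_n^{\pm1}$, together with $1$ if $N$ is odd. Redefine the $u_j$, and with them $\Delta$, by
$$u_1=1,\quad u_j=z^{1-j}+z^{j-1}\ \ (j\ge2)\quad\text{for even }N,\qquad\quad u_j=z^{1-j}-z^j\quad\text{for odd }N.$$
These functions are pairwise orthogonal on $\T$, and $u_j/u_1$ is again monic of degree $j-1$ in $z+z^{-1}$, so \eqref{eq:vdm} still holds. By the Weyl integration formula for $\SO(N)$ \cite[\S3.1]{Mec19}, symmetric functions of the eigenvalues are integrated against the density $|\Delta(x)|^2/(n!\prod_{i\le n}\|u_i\|^2)$ on $\T^n$. Therefore \eqref{eq:chr} holds with $\|u_i\|^{-2}$ in place of $\frac12$, and with the average of $\prod_{i,k}(1-y_kx_i)(1-y_kx_i^{-1})$ in place of $F$.

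Multiply this identity by $\prod_ky_k^{n+m-1}$. For odd $N$ the factors $u_1(y_k)=1-y_k$ supply the eigenvalue $1$, so in both cases
$$\det V\prod_{k<l}(1-y_ky_l)\int_{\SO(N)}\prod_k\det(I-y_kU)\dd U=\det\bigl(y_k^{m-j}+(-1)^Ny_k^{m+N-2+j}\bigr).$$
By Lemma \ref{lem:div} the right side is $\det V\det\bigl(I+(-1)^NK'\bigr)$, where $K'$ is $K$ with $2n$ replaced by $N-2$. Principal minors of $K'$ of order at least $2$ have degree at least $2N+2$. Hence in all degrees up to $2N+1$, the series generating $(-1)^{\ell(\ba)}M(\SO(N),\ba)$ agrees with
$$\prod_{k<l}\frac1{1-y_ky_l}\cdot\bigl(1+(-1)^N\tr K'\bigr).$$
The first factor equals $\exp\sum_j(jt_j^2/2-\eta_jt_j)$, which generates $(-1)^{\ell(\bb)}g(\bb)$. By \eqref{eq:product}, the second factor generates $(-1)^{\ell(\bc)}\psi(N,\bc)$ in these degrees. The theorem follows from (ii) and (iii).
\end{proof}

\end{document}
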